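\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cl}{cl}

\title{Phylogenetic Roots and Their Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A phylogenetic $k$th root of a graph is a tree with no node of degree two whose leaves are the vertices of the graph, two vertices being adjacent exactly when their distance in the tree is at most $k$. Lin, Kearney, and Jiang posed the problem of finding such a root in 2000 and solved it for $k\le 4$. Its complexity for every larger $k$ has been open since. We prove that the problem is NP-complete for every fixed $k\ge 9$, even if the input comes with a root that satisfies everything but the degree condition. We also give polynomial-time algorithms for $k=5$ and $k=6$, which leaves only $k=7$ and $k=8$ undecided. Both results are obtained by following nested separators of the graph along the tree.
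\end{abstract}

\section{Introduction}

One of the simplest models for reconstructing an evolutionary tree records, for each pair of species, only whether they are close. The data form a graph $G$, and we seek a tree that explains it. A \emph{$k$-leaf root} of $G$ is a tree with leaf set $V(G)$ in which two leaves are at distance at most $k$ if and only if they are adjacent in $G$. A graph having one is a \emph{$k$-leaf power} \cite{nrt}. Since an inner node stands for a speciation event, it should have degree at least three. A $k$-leaf root with this property is a \emph{phylogenetic $k$th root}, and the \emph{phylogenetic $k$th root problem} asks whether a given graph has one \cite{lkj}.

Without the degree condition, the complexity is by now known. Algorithms were first found one value at a time, for $k\le 4$ \cite{nrt}, for $k=5$ \cite{chang-ko}, and for $k=6$ \cite{ducoffe}. Lafond~\cite{lafond} then gave a polynomial-time algorithm for every fixed $k$. When $k$ is part of the input, recognizing $k$-leaf powers is NP-complete \cite{dln}.

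The phylogenetic problem has been more stubborn. The property is not inherited by induced subgraphs, or even by components. True twins cannot be merged, because each of them may be needed to raise the degree of a node. Lin et al.~\cite{lkj} solved the problem in linear time for $k\le 4$. Chen et al.~\cite{cjl}, who stated the remaining cases as open, gave a linear-time algorithm for every fixed $k$ when the graph is connected and the degrees of the root are bounded by a constant. Chen and Tsukiji~\cite{chen-tsukiji} extended it to disconnected graphs. Without a degree bound, Kennedy and Lin~\cite{kennedy-lin} solved the case $k=5$ on strictly chordal graphs. To our knowledge, the problem on general graphs has not been classified for any $k\ge 5$. We classify it for all but two values; see Figure~\ref{fig:overview}.

\begin{figure}[h]
\centering\small
\begin{tabular}{lll}
\toprule
fixed $k$ & $k$-leaf root & phylogenetic $k$th root\\
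\midrule
$k\le 4$ & P \cite{nrt} & P \cite{lkj}\\
$k=5,6$ & P \cite{chang-ko,ducoffe} & P (Theorem~\ref{thm:easy})\\
$k=7,8$ & P \cite{lafond} & open\\
$k\ge 9$ & P \cite{lafond} & NP-complete (Theorem~\ref{thm:hard})\\
\bottomrule
\end{tabular}
\caption{The complexity of the two root problems.}
\label{fig:overview}
\end{figure}

Nested separators also appear in the work of Cao et al.~\cite{cao} on graph searches. Using the weighted clique graph of a chordal graph \cite{blair-peyton,ghp}, they showed that the end of a maximum cardinality search is governed by a sequence of growing separators. These separators cut the graph into layers, and the order chosen inside one layer does not matter to the others. For lexicographic depth-first search, the corresponding separators are nested. We look at a chordal graph in a similar way, although we need none of their theorems. Leaf powers are chordal, and each place in a root sees a nested sequence of cliques, separators, and their intersections. Here too the parts of one layer can be permuted independently of the other layers. The difference is that a root has to lay all the layers over the same branches, and the degree condition is sensitive to which parts meet on a branch. With three layers, choosing a nested sequence of separators for each branch becomes a numerical matching problem.

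\begin{theorem}\label{thm:hard}
For every fixed $k\ge 9$, the phylogenetic $k$th root problem is NP-complete, even on connected graphs given together with a $k$-leaf root.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, neither Lafond's algorithm nor the algorithms for bounded degree can be extended to the general problem. It also follows that for $k\ge 9$ the closest phylogenetic root problem \cite{cjl}, which asks for the fewest edge modifications that make a root exist, is NP-hard to approximate within any factor. The same reduction shows that the degree condition cannot even be met approximately.

\begin{theorem}\label{thm:gap}
Fix $k\ge 9$ and $0<\varepsilon<1$. Among $k$-leaf powers on $n$ vertices, it is NP-hard to distinguish those having a phylogenetic $k$th root from those in which every $k$-leaf root has at least $n^{1-\varepsilon}$ nodes of degree two.
\end{theorem}

The nested sequences also serve an algorithm. They are short, and so they yield a decomposition of the graph along simple cuts. For $k\le 6$ we show that the subtrees spanned by the two sides of such a cut overlap very little. The overlap can be described by a constant number of counters, which is enough for dynamic programming.

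\begin{theorem}\label{thm:easy}
For $k=5$ and $k=6$, the phylogenetic $k$th root problem can be solved in polynomial time.
\end{theorem}

The degree of the polynomial is a large constant, which we have not tried to reduce. We cannot settle $k=7$ and $k=8$. For these values our bound on the overlap (Lemma~\ref{lem:overlap}) is no longer available, and the three layers of our reduction do not yet fit.

Several ingredients come from elsewhere. Wagner and Brandst\"adt~\cite{wagner} used the rigidity of powers of paths to separate classes of leaf powers. The poset of intersections of maximal cliques is the clique arrangement of Nevries and Rosenke~\cite{nevries}. Moving vertices from the leaves to inner nodes goes back to the Steiner roots of \cite{lkj}, and labeling nodes with their distance to the nearest vertex appears in \cite{cjl,lafond}.

\section{Preliminaries}

Graphs are finite and simple, $n=|V(G)|$, and $N(v)$ is the set of neighbors of $v$ in $G$. We speak of \emph{vertices} of $G$ and \emph{nodes} of trees. The distance $d$ is always measured in the tree under discussion, and $\diam(Q)$ is the largest distance between members of $Q$. The number $k$ is a constant.

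In a rooted tree, a \emph{branch} is the subtree below and including a child of the root. If the lowest common ancestor of $u$ and $v$ has depth $\ell$, then
\begin{equation}\label{eq:lca}
d(u,v)=\depth(u)+\depth(v)-2\ell .
\end{equation}
Any four nodes of a tree satisfy the four-point condition \cite{buneman}:
\begin{equation}\label{eq:four}
d(w,v)+d(u,u')\le\max\{d(w,u)+d(v,u'),\ d(w,u')+d(v,u)\}.
\end{equation}
The \emph{points} of a tree are its nodes and the midpoints of its edges. They form a tree themselves, in which neighboring points are at distance $1/2$. Let $Q$ be a nonempty set of nodes. Its \emph{center} $c(Q)$ is the midpoint of a longest path with both ends in $Q$, and its \emph{radius} is $r(Q)=\diam(Q)/2$. All of $Q$ is within $r(Q)$ of the center, and from any point, one end of that path is reached through the center. Hence, for every point $t$,
\begin{equation}\label{eq:center}
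\max_{v\in Q}d(t,v)=d(t,c(Q))+r(Q).
\end{equation}

A graph is \emph{chordal} if all its induced cycles are triangles. Leaf powers are chordal (see \cite{lafond}). Maximum cardinality search tests chordality and lists the at most $n$ maximal cliques of a chordal graph in linear time \cite{blair-peyton}. We call a nonempty intersection of maximal cliques a \emph{closed set}. Equivalently, a closed set of a chordal graph is a maximal clique or a nonempty intersection of minimal separators, which are the edge labels of the weighted clique graph. For a nonempty clique $Q$, let $\cl(Q)$ be the smallest closed set containing $Q$, and let $Q^*$ be the set of vertices $v$ for which $Q\cup\{v\}$ is a clique.

We use the standard notions of tree decomposition and treewidth. If a bag lies on the path between a bag containing $X$ and a bag containing $Y$, then it meets every walk from $X$ to $Y$. A \emph{minimal triangulation} of a graph is an inclusion-minimal chordal supergraph on the same vertices.

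\section{Ninth and higher roots}

We reduce from numerical matching with target sums. An instance consists of positive integers $a_i,b_i,c_i$, $1\le i\le m$, with $\sum a_i+\sum b_i=\sum c_i$. A solution is a pair of permutations $\pi,\sigma$ such that $a_{\pi(i)}+b_{\sigma(i)}=c_i$ for all $i$. The problem is NP-complete even when the numbers are written in unary \cite[problem SP17]{garey-johnson}. We choose an integer $M\ge 7$ and multiply all the numbers by it. From now on, $a_i,b_i,c_i$ denote the resulting multiples of $M$.

Let $k\ge 9$ and $p=\lceil k/2\rceil-3$. Then
\[
p\ge 2\qquad\text{and}\qquad 2p+5\le k\le 2p+6 .
\]
We build a tree $T_0$ with root $o$; see Figure~\ref{fig:gadget}. Take a path $o_{-2k},\ldots,o_{2k}$ with $o_0=o$. Attach a leaf $z_t$ to each $o_t$, and one more leaf to each end of the path. These leaves are the \emph{ruler}. Then attach to $o$ one \emph{gadget} for each of the $3m$ numbers. The gadget for a number $x$ has a child of $o$, its \emph{apex}, from which the following subtrees hang.
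\begin{itemize}
\item One \emph{anchor}: a complete binary tree rooted at depth two.
\item Exactly $x$ \emph{stalks}. A stalk has a node at depth two, its \emph{top}, whose only child is the root of a complete binary tree.
\end{itemize}
A complete binary tree may be a single leaf. The depths of the leaves, measured from $o$, depend on the type of the gadget:
\begin{center}
\begin{tabular}{cccc}
\toprule
type & number & anchor leaves & stalk leaves\\
\midrule
1 & $a_i$ & $p$ & $k-p+2$\\
2 & $b_i$ & $k-p$ & $p+1$\\
3 & $c_i$ & $p+3$ & $k-p-1$\\
\bottomrule
\end{tabular}
\end{center}
Let $G$ be the graph of which $T_0$ is a $k$-leaf root. It is connected: the ruler is connected, every anchor vertex is adjacent to $z_0$, and every stalk vertex is adjacent to the anchor vertices of its gadget. The nodes of degree two in $T_0$ are exactly the tops of the stalks.

\begin{figure}[h]
\centering\small
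\begin{tikzpicture}[scale=.75,dot/.style={circle,fill,inner sep=1.2pt}]
\draw (-3,0)--(3,0);
\draw[dashed] (-4,0)--(-3,0) (3,0)--(4,0);
\foreach \x in {-3,...,3}{
  \draw (\x,0) node[dot]{} -- (\x,.6) node[dot]{} node[above]{$z_{\x}$};}
\node[below left] at (0,0) {$o$};
\draw (0,0)--(0,-1) node[dot]{} node[above right]{apex};
\draw (0,-1)--(-2,-2) node[dot]{};
\draw (-2,-2)--(-2.8,-3.6)--(-1.2,-3.6)--cycle;
\node at (-2,-4) {anchor};
\foreach \x in {.5,2.7}{
  \draw (0,-1)--(\x,-2)--(\x,-3) node[dot]{};
  \draw (\x,-3)--(\x-.6,-4.3)--(\x+.6,-4.3)--cycle;
  \node[circle,draw,fill=white,inner sep=1.6pt] at (\x,-2) {};}
\node at (1.6,-3) {$\cdots$};
\node at (1.6,-4.7) {$x$ stalks};
\end{tikzpicture}
\caption{The ruler and one gadget of $T_0$. The hollow nodes are the tops.}
\label{fig:gadget}
\end{figure}

The depths are chosen to produce three layers of separators. In each gadget, the deeper of its two kinds of vertices form disjoint cliques that hang on a single minimal separator. This separator consists of the shallower vertices of the gadget together with all vertices of depth at most $p-2$, $p$, or $p+1$, according to the type. Hence \emph{every} separator of type 1 is contained in \emph{every} separator of type 2, and likewise for types 2 and 3. Any three gadgets of different types therefore give a nested sequence, and the next proof shows that they can indeed share a branch.

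\begin{lemma}\label{lem:complete}
If the matching instance has a solution, then $G$ has a phylogenetic $k$th root.
\end{lemma}
\begin{proof}
For each $i$, identify the apexes of the gadgets for $a_{\pi(i)}$, $b_{\sigma(i)}$, and $c_i$. Then identify each of the $c_i$ tops of type 3 with a different one of the $a_{\pi(i)}+b_{\sigma(i)}$ tops of types 1 and 2. The result is a tree with the same leaves and no node of degree two.

Depths have not changed. By \eqref{eq:lca}, a distance changes only between two vertices of different types that now share a branch. Their distance in $T_0$ is the sum of their depths:
\begin{center}
\begin{tabular}{lcccc}
\toprule
& anchor 2 & stalk 2 & anchor 3 & stalk 3\\
\midrule
anchor 1 & $k$ & $2p+1$ & $2p+3$ & $k-1$\\
stalk 1 & $2k-2p+2$ & $k+3$ & $k+5$ & $2k-2p+1$\\
anchor 2 & & & $k+3$ & $2k-2p-1$\\
stalk 2 & & & $2p+4$ & $k$\\
\bottomrule
\end{tabular}
\end{center}
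Since $k\ge 2p+5$, each entry is at most $k$ or at least $k+3$. So a decrease by two does not affect adjacency. The only larger decrease is by four, and it occurs between a stalk of type 3 and a stalk of type 1 or 2. The entries concerned are $2k-2p+1\ge k+6$ and $k$, and again adjacency is not affected.
\end{proof}

For the converse we need to control all $k$-leaf roots of $G$. This is the purpose of the ruler. It contains nested sequences of cliques that are as long as the following observation permits.

\begin{proposition}\label{prop:diam}
Let $Q$ be a nonempty set of vertices, and let $w$ be adjacent to every vertex of $Q$ but not to a vertex $v\ne w$. Then $\diam(Q)<\diam(Q\cup\{v\})$ in every $k$-leaf root.
\end{proposition}
\begin{proof}
Apply \eqref{eq:four} to $u,u'\in Q$ with $d(u,u')=\diam(Q)$. The left side is larger than $k+\diam(Q)$, and the right side is at most $k+\diam(Q\cup\{v\})$.
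\end{proof}

\begin{lemma}\label{lem:depths}
Every $k$-leaf root $T$ of $G$ can be rooted so that each gadget vertex has the same depth as in $T_0$, and no branch contains both a gadget vertex and a ruler vertex.
\end{lemma}
\begin{proof}
Distinct vertices $z_s$ and $z_t$ are adjacent if and only if $|s-t|\le k-2$. Fix $s$ with $|s|\le k$, and let $Q_j=\{z_s,\ldots,z_{s+j}\}$. For $0\le j\le k-3$, the vertex $z_{s+j-k+2}$ is adjacent to all of $Q_j$ but not to $z_{s+j+1}$. The case $j=0$ shows that $z_s$ and $z_{s+1}$ have different neighbors in $T$. With Proposition~\ref{prop:diam}, we obtain
\[
3\le\diam(Q_1)<\diam(Q_2)<\cdots<\diam(Q_{k-2})\le k .
\]
Thus $\diam(Q_j)=j+2$ for $1\le j\le k-2$. It follows that $d(z_s,z_{s+1})=3$ for $|s|\le k$, and then that $d(z_s,z_{s+2})=4$ for $-k\le s<k$. Write $o_t$ for the neighbor of $z_t$ in $T$. Then $o_{-k},\ldots,o_k$ is a walk that never turns back, and hence a path. We root $T$ at $o_0$.

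Let $v$ be a gadget vertex whose depth $\delta$ in $T_0$ is at most $k-1$. Let $o_s$ be the node of the path nearest to $v$ in $T$, and let $h=d(v,o_s)$. For $|t|\le k$, computing adjacency in $T$ and in $T_0$ gives
\[
|t-s|\le k-1-h\iff vz_t\in E(G)\iff |t|\le k-1-\delta .
\]
The interval on the right is nonempty and contains neither $k$ nor $-k$. So the two intervals coincide, which means $s=0$ and $h=\delta$. In particular, the branch of $v$ contains none of $z_{-k},\ldots,z_k$.

If two adjacent vertices lie in different branches, then both have depth at most $k-1$, and so each is equal or adjacent to $z_0$. Therefore a vertex outside $N(z_0)\cup\{z_0\}$ shares a branch with all its neighbors. Going outward along the ruler, we see that each remaining ruler vertex lies in the branch of $z_k$ or of $z_{-k}$.

The only vertices left are the stalk vertices of type 1 when $p=2$, whose depth in $T_0$ is $k$. Let $v$ be one of them. It is not adjacent to $z_0$, so its depth in $T$ is at least $k$, and it shares a branch with the anchor vertex $u$ of its gadget. Since $u$ is a leaf of depth two, \eqref{eq:lca} gives $\depth(v)=d(u,v)\le k$.
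\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has a $k$-leaf root with fewer than $M-6$ nodes of degree two, then the matching instance has a solution.
\end{lemma}
\begin{proof}
Let $T$ be such a root, rooted as in Lemma~\ref{lem:depths}. The depths of an anchor vertex and a stalk vertex of the same type add up to $k+1$ or $k+2$. By \eqref{eq:lca}, they are adjacent if and only if they share a branch, and this holds in $T$ as well as in $T_0$. Hence the vertices of each gadget lie in one branch of $T$, and two gadgets of the same type lie in different branches.

The depths of two stalk vertices of type 3 add up to $2(k-p-1)$, which is $k+3$ or $k+4$. They are thus adjacent if and only if they have the same ancestor at depth two. Hence the vertices of each stalk of type 3 lie below one node of depth two in $T$, and different stalks of type 3 lie below different such nodes.

Give a gadget vertex of depth $\delta$ the weight $2^{3-\delta}$. Each stalk then has total weight $1$, and each anchor has total weight $2$. Consider a node of depth $t$ in a branch with no ruler vertex. If its subtree has no node of degree two in $T$, then the leaves of this subtree weigh at least $2^{3-t}$. This follows by induction from the leaves, since every inner node of the subtree has at least two children.

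Now take the branch containing the gadget for $c_i$. Let $\alpha_i$ be the number represented by the gadget of type 1 in this branch, or $0$ if there is none. Define $\beta_i$ in the same way for type 2. Apart from the stalks of type 3, the leaves of the branch weigh at most $\alpha_i+\beta_i+6$. The branch has $c_i$ disjoint subtrees rooted at depth two that each hold exactly one stalk of type 3. Each of them either contains a node of degree two, or has weight at least $2$ and thus contains other leaves of total weight at least $1$. So $T$ has at least $c_i-\alpha_i-\beta_i-6$ nodes of degree two. It follows that $c_i-\alpha_i-\beta_i<M$. All three numbers are multiples of $M$, and therefore $c_i\le\alpha_i+\beta_i$. Summing up,
\[
\sum c_i\le\sum\alpha_i+\sum\beta_i\le\sum a_i+\sum b_i=\sum c_i .
\]
Equality holds throughout, so $c_i=\alpha_i+\beta_i$ for all $i$. Since the numbers are positive, every gadget of type 1 or 2 lies in one of these $m$ branches. Each of the branches then has exactly one gadget of each type, and we have a solution.
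\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hard} and~\ref{thm:gap}]
A phylogenetic root has fewer than $2n$ nodes, so the problem is in NP. Let $s$ be the sum of the numbers before the multiplication by $M$. The tree $T_0$ has at most $\gamma sM$ nodes, where $\gamma$ depends only on $k$. With $M=7$, Lemmas~\ref{lem:complete} and~\ref{lem:sound} give Theorem~\ref{thm:hard}. For Theorem~\ref{thm:gap}, take an integer $M\ge\max\{12,(2\gamma s)^{1/\varepsilon}\}$ that is polynomial in $s$. Then $n^{1-\varepsilon}\le\gamma sM^{1-\varepsilon}\le M/2\le M-6$, and the same two lemmas apply.
\end{proof}

\section{Nested separators of leaf powers}

For the algorithm it is convenient to move each vertex from its leaf to the neighboring node. Let $q=k-2$. A \emph{model} of a set $U\subseteq V(G)$ is a tree with the vertices of $U$ placed on its nodes, possibly several on one node, such that two vertices of $U$ are adjacent if and only if their distance is at most $q$. The \emph{load} of a node is its degree plus the number of vertices on it. For $n\ge3$, deleting or adding the leaves shows that $G$ has a phylogenetic $k$th root if and only if $V(G)$ has a model in which every load is at least three.

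In a model $S$, let $S[U]$ be the smallest subtree containing the vertices of $U$. A \emph{skeleton} of $G$ is a model $S$ of $V(G)$ with $S=S[V(G)]$. In this section and the next, $G$ is connected. In a skeleton, let $D(t,\rho)$ be the set of vertices within distance $\rho$ of a point $t$.

\begin{proposition}\label{prop:balls}
In a skeleton of $G$, every closed set $X$ satisfies $r(X)\le q/2$,
\[
X=D\big(c(X),r(X)\big),\qquad\text{and}\qquad X^*=D\big(c(X),q-r(X)\big).
\]
In particular, a graph with a skeleton has at most $n^2$ closed sets.
\end{proposition}
\begin{proof}
The bound on $r(X)$ holds because $X$ is a clique, and the formula for $X^*$ follows from \eqref{eq:center}. Clearly $X\subseteq D(c(X),r(X))$. A vertex $v$ of the latter set is within distance $q$ of every vertex of $X^*$. Each maximal clique containing $X$ is a subset of $X^*$, and hence contains $v$. Thus $v\in X$. Finally, $c(X)$ and $r(X)$ are determined by two vertices of $X$.
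\end{proof}

Let $H$ be the graph on the closed sets in which $X$ and $Y$ are adjacent when one properly contains the other and no closed set lies strictly between them. It depends only on $G$. For a point $t$ of a skeleton, define
\[
\mathcal C(t)=\big\{\cl(D(t,\rho)) : \rho\in\{0,\tfrac12,1,\ldots,\tfrac q2\},\ D(t,\rho)\ne\emptyset\big\}.
\]
Each of these sets $D(t,\rho)$ is a clique, so $\mathcal C(t)$ is well defined. It is a nested sequence of at most $q+1$ closed sets, and each of them has a vertex within distance $q/2$ of $t$. The \emph{region} of a closed set $X$ is the set of points $t$ with $X\in\mathcal C(t)$.

\begin{lemma}\label{lem:regions}
In a skeleton of $G$, the region of a closed set $X$ is connected and contains $c(X)$. For every edge $X Y$ of $H$, the union of the regions of $X$ and $Y$ is connected. Consequently, $H$ has treewidth at most $2q+1$.
\end{lemma}
\begin{proof}
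Proposition~\ref{prop:balls} gives $X\in\mathcal C(c(X))$. Suppose that $X=\cl(Q)$ with $Q=D(t,\rho)$, and let $e(s)=\max_{v\in Q}d(s,v)$. For both $t'=t$ and $t'=c(X)$, we have $e(t')\le q/2$ and $D(t',e(t'))\subseteq X$. If $s$ is on the path from $t'$ to $c(Q)$, then $e(s)=e(t')-d(s,t')$ by \eqref{eq:center}. Hence $Q\subseteq D(s,e(s))\subseteq X$, and $X\in\mathcal C(s)$. The two paths connect $t$ to $c(X)$ inside the region of $X$.

Let $XY$ be an edge of $H$ with $X\subset Y$. By \eqref{eq:center}, $d(c(X),c(Y))+r(X)\le r(Y)$. Each point $s$ on the path from $c(X)$ to $c(Y)$ therefore satisfies
\[
X\subseteq D\big(s,\ r(X)+d(s,c(X))\big)\subseteq Y .
\]
The closure of the middle set is $X$ or $Y$, so the two regions cover this path.

For the last assertion, root the tree of points. Give each point $t$ the bag $\mathcal C(t)\cup\mathcal C(t')$, where $t'$ is its parent, or $t'=t$ at the root. By the first two assertions, this is a tree decomposition of $H$.
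\end{proof}

We cannot compute this decomposition without knowing a skeleton, but we can compute one that is good for all skeletons at once. Consider a rooted binary tree with leaf set $V(G)$. Each inner node defines a \emph{split} $(U_1,U_2,U_3)$, where $U_1$ and $U_2$ are the sets of leaves below its two children and $U_3$ is the set of all other leaves.

\begin{lemma}\label{lem:decomposition}
There are a constant $\kappa$ and a polynomial-time algorithm that either correctly reports that $G$ has no skeleton, or builds a rooted binary tree with leaf set $V(G)$ in which every split $(U_1,U_2,U_3)$ has the following properties.
\begin{enumerate}[(i)]
\item For $j=1,2$, there are at most $\kappa$ different sets $N(u)\setminus U_j$ with $u\in U_j$.
\item Every skeleton of $G$ has a subtree $A$ with at most $\kappa$ nodes such that $d(u,A)+d(v,A)\le q$ for each edge $uv$ of $G$ with ends in different parts of the split.
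\end{enumerate}
\end{lemma}
\begin{proof}
We test that $G$ is chordal and generate the closed sets by repeated intersection. We reject if $G$ is not chordal or more than $n^2$ sets appear. For constant $q$, we can in polynomial time either find a chordal supergraph of $H$ with clique number at most $2q+2$ or conclude that there is none \cite{acp}. In the latter case we reject, by Lemma~\ref{lem:regions}. Otherwise we delete added edges one at a time, keeping the graph chordal, for as long as possible. This ends with a minimal triangulation $H'$ of $H$ \cite{rtl}.

We claim that in every skeleton, $d(c(X),c(Y))$ is bounded by a constant for all edges $XY$ of $H'$. For an edge of $H$ it is at most $q/2$. The ends of any other edge of a minimal triangulation lie in a minimal separator $\Sigma$ of $H$ that is a clique of $H'$ \cite{parra-scheffler}. Thus $|\Sigma|\le 2q+2$, and $H-\Sigma$ has two components $F_1$ and $F_2$ that each contain a neighbor of $X$ and a neighbor of $Y$. Let $t$ be a point on the path from $c(X)$ to $c(Y)$. By Lemma~\ref{lem:regions}, $\mathcal C(t)$ has a member in $F_1\cup\{X,Y\}$ and a member in $F_2\cup\{X,Y\}$. These two sets are nested, so they are joined in $H$ by a path of sets that all contain the smaller one. This path, ends included, contains some $W\in\Sigma$. Since $W$ has a vertex within $q/2$ of $t$, we get $d(t,c(W))\le q$. The path from $c(X)$ to $c(Y)$ is therefore covered by $2q+2$ balls of radius $q$, which proves the claim.

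Take a rooted tree decomposition of $H$ whose bags are the maximal cliques of $H'$. For each vertex $v$ of $G$, hang a leaf $v$ on a bag containing $\cl(\{v\})$. Make the tree binary by duplicating bags, delete the subtrees containing no such leaf, and suppress the nodes with one child. Consider a split of the resulting tree, and let $B$ be the bag that defines it. We show that for $u$ and $v$ in different parts,
\begin{equation}\label{eq:cut}
uv\in E(G)\iff\text{for some $X\in B$, one of $u,v$ is in $X$ and the other is in $X^*$.}
\end{equation}
The right side clearly implies the left. Conversely, let $K$ be a maximal clique containing $u$ and $v$. There is a walk in $H$ that goes up from $\cl(\{u\})$ to $K$ and then down to $\cl(\{v\})$. It meets $B$ in a set $X$. This set contains $u$ or $v$, and $K\subseteq X^*$.

By \eqref{eq:cut}, the set $N(u)\setminus U_j$ is determined by which of the sets $X$ and $X^*$, $X\in B$, contain $u$. This gives (i). For (ii), let $A$ be the smallest subtree containing all the points $c(X)$, $X\in B$. It has constant size by the claim, and the inequality follows from \eqref{eq:cut} and Proposition~\ref{prop:balls}.
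\end{proof}

\section{Fifth and sixth roots of connected graphs}

From now on $q\in\{3,4\}$. The next lemma is the only place where we use $q\le 4$.

\begin{lemma}\label{lem:overlap}
Let $S$ be a skeleton of $G$, let $A$ be a subtree of $S$, and let $V(G)$ be partitioned into nonempty sets $U$ and $W$. Suppose that $d(u,A)+d(w,A)\le q$ for every edge $uw$ of $G$ between $U$ and $W$. Then each common node of $S[U]$ and $S[W]$ is at distance at most one from $A$, or is a leaf of $S$ at distance two from $A$.
\end{lemma}
\begin{proof}
Regard $A$ as the root of $S$, and let $S_x$ be the subtree below and including a node $x\notin A$. If $x$ is a common node, then $S_x$ holds vertices of both $U$ and $W$. It therefore suffices to show that if $d(x,A)=2$ and $S_x$ holds vertices of both sets, then $x$ has no child.

Suppose first that no edge of $G$ joins $U$ and $W$ inside $S_x$. Since $G$ is connected, there are $u\in U$ and $w\in W$ in $S_x$ that each have a neighbor outside $S_x$. Let $z$ be a vertex outside $S_x$ that is nearest to $x$. It is adjacent to both $u$ and $w$. If $d(z,x)\ge2$, then $d(u,x)\le q-2$ and $d(w,x)\le q-2$. Otherwise $z$ is on the parent of $x$, and by symmetry we may assume $z\in U$. Then $d(u,x)\le q-1$, and the hypothesis applied to $zw$ gives $d(w,x)\le q-3$. In both cases $d(u,w)\le 2q-4\le q$, a contradiction.

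Hence some $u\in U$ and $w\in W$ in $S_x$ are adjacent. Since $d(u,A)+d(w,A)\le4$, both are on $x$. Suppose that $x$ has a child $y$. Then $S_y$ holds a vertex, because $S$ is a skeleton. Some vertex $v$ in $S_y$ has a neighbor outside $S_y$, and is thus adjacent to both $u$ and $w$. One of these two edges joins $U$ and $W$, and it violates the hypothesis because $d(v,A)\ge 3$.
\end{proof}

A skeleton is \emph{tidy} if none of its nodes is adjacent to more than three of its leaves. A tree is \emph{thin} if deleting at most $2\kappa+2q+2$ nodes leaves components with at most four nodes each. Thin trees are few. Suppose that each node carries an annotation from a set of constant size. Up to isomorphism, the tree is then specified by the forest on the deleted nodes and the multiplicities of a constant number of kinds of small components. So all annotated thin trees with at most $qn$ nodes can be listed in polynomial time.

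Fix a skeleton $S$. For a nonempty proper subset $U$ of $V(G)$, let $\partial U$ consist of the nodes of $S[U]$ that are nearest, among the nodes of $S[U]$, to some node of $S[V(G)\setminus U]$. It is the intersection of these two subtrees if they meet, and a single node otherwise. We set $\partial V(G)=\emptyset$.

\begin{lemma}\label{lem:glue}
Let $S$ be a tidy skeleton, let $(U_1,U_2,U_3)$ be a split from Lemma~\ref{lem:decomposition}, and let $U=U_1\cup U_2$. There is a thin subtree $J$ of $S$ with at most $qn$ nodes such that
\[
S[U]=S[U_1]\cup J\cup S[U_2],\qquad S[U_1]\cap S[U_2]\subseteq J,\qquad \partial U\subseteq J,
\]
and $S[U_j]\cap J=\partial U_j$ for $j=1,2$.
\end{lemma}
\begin{proof}
Let $P$ be the path between $S[U_1]$ and $S[U_2]$ if they are disjoint, and let $P$ be empty otherwise. Set $J=\partial U_1\cup P\cup\partial U_2$. A common node of $S[U_1]$ and $S[U_2]$ lies in both $\partial U_1$ and $\partial U_2$, and the ends of $P$ lie in $\partial U_1$ and $\partial U_2$ respectively. This shows that $J$ is a subtree and gives all the stated relations except $\partial U\subseteq J$. A node $x\in\partial U$ is the nearest node of $S[U]$ to some node $t$ of $S[U_3]$. If $x\in S[U_j]$, then it is also the nearest node of $S[U_j]$ to $t$, so $x\in\partial U_j$. Otherwise $x\in P$.

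Since $G$ is connected, $S$ is a union of $n-1$ paths of length at most $q$, and it has at most $qn$ nodes. Let $A$ be as in Lemma~\ref{lem:decomposition}(ii). Some edge of $G$ leaves each of $U_1$ and $U_2$, so both sets have a vertex within distance $q$ of $A$. Hence $P$ has at most $\kappa+2q$ nodes. Delete from $J$ the nodes of $A$ and $P$, and also each $\partial U_j$ that is a single node. By Lemma~\ref{lem:overlap}, applied to $U_j$ and its complement, each remaining component is contained in a star formed by a node adjacent to $A$ and the leaves of $S$ next to it. Such a star has at most four nodes because $S$ is tidy.
\end{proof}

When $G$ is one of several components, a load can be raised by attaching other components, provided that they stay far enough away. To prepare for this, we equip models with labels. A \emph{labeling} is a function $g$ from the nodes to $\{0,\ldots,\lfloor q/2\rfloor\}$ that vanishes on nodes holding a vertex and changes by at most one along each edge. So $g(x)$ is a lower bound on the distance from $x$ to any vertex. On a skeleton we always use the exact distance to the nearest vertex. This is a labeling because each node holds a vertex or lies on the path between two adjacent vertices.

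The \emph{deficit} of a node is the amount by which its load falls short of three. The \emph{summary} of a labeled model consists of its largest label and, for each label, the total deficit of the nodes with that label.

\begin{lemma}\label{lem:dp}
In polynomial time we can compute a list of labeled models of $V(G)$ such that every tidy skeleton of $G$ has the same summary as a model in the list.
\end{lemma}
\begin{proof}
We may assume that $n\ge2$ and that Lemma~\ref{lem:decomposition} returns a binary tree. Let $U$ be the set of leaves below one of its nodes. An \emph{entry} for $U$ is a labeled model $R$ of $U$ together with a thin subtree $O$ on at most $qn$ nodes, its \emph{boundary}. The boundary is empty if and only if $U=V(G)$. We annotate each node $x$ of $O$ with its label, its load capped at three, and the set
\[
\Big\{\big(\min\{d(u,x),q+1\},\ N(u)\setminus U\big) : u\in U\text{ and $x$ is the node of $O$ nearest to $u$}\Big\}.
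\]
By Lemma~\ref{lem:decomposition}(i), the number of possible annotations is constant. The \emph{trace} of the entry consists of the annotated boundary up to isomorphism, the largest label in $R$, and, for each label, the total deficit of the nodes outside $O$ with that label.

A \emph{pattern} for a split $(U_1,U_2,U_3)$ is a thin tree $J$ on at most $qn$ labeled nodes, with three marked subtrees $O_1$, $O_2$, and $O$. The nodes of $O_j$ carry annotations of the kind used for $U_j$, and $O$ is empty if and only if $U_3$ is. The algorithm is given in Figure~\ref{fig:algorithm}.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{.9\textwidth}\small
\begin{enumerate}
\item For each vertex $u$, store the entry for $\{u\}$ that has a single node.
\item Process the splits $(U_1,U_2,U_3)$ bottom-up. For each pattern $(J,O_1,O_2,O)$, and each pair of stored entries $R_1$ for $U_1$ and $R_2$ for $U_2$ whose annotated boundaries are isomorphic to $O_1$ and $O_2$:
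\begin{enumerate}[(a)]
\item glue $R_1$ and $R_2$ onto $J$, identifying their boundaries with $O_1$ and $O_2$ by any such isomorphisms;
\item if the result is a labeled model of $U_1\cup U_2$, store it with boundary $O$, unless an entry with the same trace is already stored.
\end{enumerate}
\item Return the models stored for $V(G)$.
\end{enumerate}
\end{minipage}}
\caption{Algorithm for listing models of a connected graph.}
\label{fig:algorithm}
\end{figure}

Each gluing adds at most $qn$ nodes, so all models and deficits have size $O(n^2)$. There are thus polynomially many traces and patterns. Isomorphism of annotated trees can be tested in polynomial time, and so the algorithm runs in polynomial time. It returns only labeled models because step 2(b) checks this directly.

Let $S$ be a tidy skeleton. We show by induction that for each $U$, some stored entry has the trace of $(S[U],\partial U)$. For $U=V(G)$ this is the assertion of the lemma, and for a single vertex it is clear. Consider a split with $U=U_1\cup U_2$. By Lemma~\ref{lem:glue}, $S[U]$ arises by gluing $S[U_1]$ and $S[U_2]$ according to the pattern $(J,\partial U_1,\partial U_2,\partial U)$. The algorithm tries this pattern on stored entries $R_1$ and $R_2$ that have the traces of $(S[U_1],\partial U_1)$ and $(S[U_2],\partial U_2)$. Let $R$ be the resulting tree.

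The labels of $R$ form a labeling, and distances within $U_j$ are the same in $R$ as in $R_j$. Let $u_1\in U_1$ and $u_2\in U_2$, and let $x_j$ be the node of $\partial U_j$ nearest to $u_j$ in $R$. Then
\[
d(u_1,u_2)=d(u_1,x_1)+d(x_1,x_2)+d(x_2,u_2),
\]
where the middle distance is measured in $J$. The annotations agree, so there is a vertex $u'_j\in U_j$ that has in $S$ the same nearest node $x_j$ and the same capped distance to it, and that satisfies $N(u'_j)\setminus U_j=N(u_j)\setminus U_j$. Hence $u_1$ and $u_2$ are within distance $q$ in $R$ if and only if $u'_1$ and $u'_2$ are within distance $q$ in $S$. Moreover,
\[
u'_1u'_2\in E(G)\iff u_1u'_2\in E(G)\iff u_1u_2\in E(G).
\]
So $R$ is a labeled model of $U$.

It remains to see that the new trace is determined by the pattern and the two old traces. Nodes outside $J$ keep their loads. A node of $J$ has load at least three if it had such a load in one of the entries. Otherwise its load can be read from $J$ and the annotations. This determines the capped loads and the deficits, and the largest label is clearly determined too. Finally, suppose that $O\ne\emptyset$. A pair $(\delta,Z)$ recorded at a node $x$ of $O_j$ becomes the pair $(\min\{\delta+d(x,O),q+1\},\ Z\setminus U)$, recorded at the node of $O$ nearest to $x$. Thus $(R,\partial U)$ has the trace of $(S[U],\partial U)$.
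\end{proof}

\section{Fifth and sixth roots of general graphs}

We now drop the assumption that $G$ is connected. The first step is to justify the restriction to tidy skeletons.

\begin{proposition}\label{prop:tidy}
Among the models of $V(G)$ in which every load is at least three, let $S$ have the fewest nodes. The subtrees $S[C]$, for the components $C$ of $G$, are pairwise disjoint, and each is a tidy skeleton of its component.
\end{proposition}
\begin{proof}
Every node of $S[C]$ is within distance $q/2$ of a vertex of $C$, so the subtrees are disjoint. Suppose that a node $y$ is adjacent to four leaves of $S[C]$. Let $x$ and $x'$ be two of them, and identify them in $S$. All loads remain at least three. Distances change only between the two components of $S-y$ that contain $x$ and $x'$. Both $x$ and $x'$ hold vertices of $C$, and these are pairwise adjacent before and after the change. Any other vertex in these two components of $S-y$ is not in $C$. It is therefore at distance more than $q$ from the identified node, and it gains no neighbor. We have obtained a smaller model, a contradiction.
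\end{proof}

Call these skeletons and the remaining nodes of $S$ the \emph{units}, and call the remaining nodes \emph{free}. The units form a tree, which we root at the skeleton of a fixed component. Free nodes have degree at least three, so there are fewer than $n$ of them. Let a unit other than the root be attached to a node $x$ of its parent unit. Its \emph{value} is the distance from $x$ to the nearest vertex in the unit or its descendants, capped at $q+1$. The root has the special value $*$. The following local conditions hold.
\begin{enumerate}[(a)]
\item A free node has at least two children, and the values of any two of them add up to more than $q$. Its own value is one more than the least of their values, capped at $q+1$.
\item If a child of value $\alpha$ is attached to a node $x$ of a skeleton, then $\alpha+g(x)>q$. If a skeleton is attached to its parent at its node $x_0$, then its value is $g(x_0)+1$.
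\item At each node of a skeleton, the number of edges leaving the skeleton is at least the deficit of the node.
\end{enumerate}
The inequalities in (a) and (b) hold because different components are nonadjacent. For the second part of (b), note that the first part gives $\alpha>q-g(x)\ge g(x)$. A vertex in a descendant attached at $x$ is therefore farther from $x_0$ than $g(x)+d(x,x_0)\ge g(x_0)$.

Conversely, take any labeled model of each component and some free nodes. Suppose that they are arranged as a tree, with values satisfying (a)--(c). By induction and the same inequality, each value is a lower bound on the distance that it is meant to record. Consider two vertices of different components, and the lowest common ancestor of their units. If it is a free node, their distance exceeds $q$ by (a). If it is a model that holds one of them, their distance exceeds $q$ by (b). Otherwise they lie below two children of a model, and both children have value more than $q/2$ by (b). So we have a model of $V(G)$, and all its loads are at least three by (a) and (c).

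The \emph{rule} of a unit consists of its own value and the number of its children of each value. Whether given rules can be put together is decided by the following theorem of Esparza, stated here for trees rather than for communication-free Petri nets.

\begin{proposition}[\cite{esparza}]\label{prop:esparza}
Consider a finite multiset of rules in which exactly one rule has value $*$ and no rule asks for a child of value $*$. The rules can be arranged as a rooted tree, each with the children it asks for, if and only if
\begin{enumerate}[(i)]
\item for each $\alpha\ne *$, the number of rules of value $\alpha$ equals the total number of children of value $\alpha$ asked for; and
\item every value that occurs is reachable from $*$ in the digraph that has an arc from $\alpha$ to $\beta$ whenever a rule of value $\alpha$ asks for a child of value $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
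The problem is trivial for $n\le2$. Otherwise, apply Lemma~\ref{lem:dp} to each component of $G$. No unit has more than $2n$ children, so there are polynomially many rules to consider.

The rules available to a free node are given by (a). Those available to a labeled model depend only on its summary. Indeed, every label from $0$ to the largest one occurs in the model. It suffices to choose the label of $x_0$, unless the model is the root, and to choose for each label $j$ the number of children of each value $\alpha>q-j$ attached at nodes with label $j$. Condition (c) can be met if and only if, for each $j$, the edges assigned to label $j$ are at least as many as the total deficit of that label. These choices involve a constant number of integers and can be enumerated.

By Proposition~\ref{prop:tidy} and the discussion after it, $G$ has a phylogenetic $k$th root if and only if the following selection is possible. We select a listed model and an available rule for each component, and fewer than $n$ rules for free nodes, so that the two conditions of Proposition~\ref{prop:esparza} hold. To decide this, we make the selections one at a time and maintain the set of reachable states. A state records the digraph of condition (ii) and, for each value, the difference between the two sides of condition (i). The number of values is constant and the differences are $O(n^2)$, so there are polynomially many states. We accept if, after all components have been handled, we reach a state that satisfies both conditions.
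\end{proof}

\end{document}
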